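\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{section}
\newcommand\PP{{\mathbb P}}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\oo{{\mathcal O}}
\newcommand\EE{{\mathcal E}}
\newcommand\QQ{{\mathcal Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\title{Elliptic scrolls and threefolds of degree $21$ with trivial canonical class in $\PP^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the smooth threefolds in $\PP^6$ with numerically trivial canonical class and infinite fundamental group. They have degree $21$ and form three families, in which the canonical class has order $1$, $2$ and $4$. This answers a question of G.~and M.~Kapustka. It also shows that every Calabi--Yau threefold in $\PP^6$ has finite fundamental group.
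\end{abstract}

\maketitle

\section{Introduction}
Let $X\subset\PP^6$ be a smooth connected complex threefold with trivial canonical bundle. It is subcanonical of codimension $3$, hence Pfaffian by \cite{Walter}. If moreover $h^1(\oo_X)=0$, it is called a \emph{Calabi--Yau threefold}. Tonoli \cite{Tonoli} constructed Calabi--Yau threefolds in $\PP^6$ of all degrees $12\leq d\leq 17$. G.~and M.~Kapustka related them to del Pezzo threefolds by bilinkage \cite{KKbil}, and conjectured that there are none of degree $d\geq 19$ \cite{KKTon}. They proved that $d\leq 41$ \cite[Cor.~2.2]{KKP6}, a bound recently lowered to $34$ by Kanazawa \cite{Kanazawa}.

In \cite[Rem.~2.3]{KKP6} it is asked whether $\PP^6$ contains any other smooth threefolds with trivial canonical bundle, that is, any with $h^1(\oo_X)>0$. The corresponding surfaces in $\PP^4$ exist: they are the abelian surfaces of degree $10$. However, by a theorem of Van de Ven \cite{VdV} there are no abelian threefolds in $\PP^6$. We show that the answer is nevertheless positive, and we find all the examples. It is natural to assume only that the canonical class is numerically trivial.

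\begin{thm}\label{main}
Let $X\subset\PP^6$ be a smooth connected threefold with $K_X\equiv 0$. Then one of the following holds:
\begin{enumerate}
\item $X$ is a Calabi--Yau threefold with finite fundamental group;
\item $X$ has degree $21$ and is given by Construction \ref{constr}. In particular $h^1(\oo_X)=1$, and $X$ is a free quotient $(S\times E)/(\ZZ/4)^2$, where $S$ is a smooth quartic surface and $E$ is an elliptic curve.
\end{enumerate}
The threefolds in \textup{(2)} exist. They form exactly three irreducible families in the Hilbert scheme of $\PP^6$, of dimensions $50$, $51$ and $50$, in which $K_X$ has order $1$, $2$ and $4$ respectively.
\end{thm}

Thus the conjectural bound of \cite{KKTon} fails if the hypothesis $h^1(\oo_X)=0$ is dropped. On the other hand, no Calabi--Yau threefold with infinite fundamental group embeds in $\PP^6$. For quotients of abelian threefolds this was observed in \cite{KKP6}. Our methods give no information on the threefolds in (1), so we do not settle the conjecture itself.

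The examples are numerically anticanonical divisors in a $\PP^3$-bundle $Y$ over an elliptic curve $C$. This bundle maps onto a singular fourfold of degree $7$ in $\PP^6$, and the images of any two fibers meet in a point. A divisor in $Y$ could therefore be expected to acquire double points. The points of intersection are parametrized by $C\times C$, and the key observation is that an anticanonical divisor cuts on $C\times C$ a curve with equation $3t+4t'=\mathrm{const}$. This curve meets its mirror image only on the diagonal, so no double points appear.

The construction is modeled on the bielliptic surfaces of degree $10$ in $\PP^4$, which lie on elliptic scrolls of planes (see \cite{Serrano}, \cite{ADHPR}). Irregular threefolds in $\PP^6$ of another kind, namely scrolls over abelian surfaces, were found by Ciliberto and Hulek \cite{CH}.

In Section \ref{sec-prel} we describe the bundle $Y$ and its anticanonical divisors. In Section \ref{sec-exist} we decide which of these divisors embed in $\PP^6$. In Section \ref{sec-class} we prove that there are no other examples. The double point formula leaves only the degrees $21$ and $28$, and the second is excluded by counting the fixed points of an involution on a K3 surface. Finally, in Section \ref{sec-higher} we show that quotients of products of a K3 surface and an abelian variety give no examples in higher dimension.

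\section{Preliminaries}\label{sec-prel}
We use the following facts from \cite{Atiyah}. Let $\mathcal F$ be a semistable bundle on an elliptic curve. If $\deg\mathcal F>0$, then $h^0(\mathcal F)=\deg\mathcal F$ and $h^1(\mathcal F)=0$. If $\deg\mathcal F<0$, then $h^0(\mathcal F)=0$. If the rank and the degree are coprime, then $\mathcal F$ is stable and is determined by its rank and determinant. Any two such bundles of the same rank and degree therefore differ by a twist with a line bundle of degree $0$.

Let $C$ be an elliptic curve and $\EE$ a stable bundle on $C$ of rank $4$ and degree $7$. Let $\pi\colon Y=\PP(\EE)\to C$ be the associated $\PP^3$-bundle. We denote by $F$ the class of a fiber and by $H$ the tautological class, so that $\pi_*\oo_Y(H)=\EE$. Then
$$H^4=7,\qquad H^3F=1,\qquad -K_Y\equiv 4H-7F.$$
For $t\in C$ the bundle $\EE(-t)$ has degree $3$, so $h^1(\EE(-t))=0$. Hence $\EE$ is generated by the $7$-dimensional space $W=H^0(\EE)$, and $|H|$ defines a morphism
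$$\varphi\colon Y\to\PP^6$$
which embeds each fiber linearly.

\begin{constr}\label{constr}
Let $X'\subset Y$ be a smooth divisor with $X'\equiv -K_Y$. Assume that $X'$ does not contain the surface $Z\subset Y$ defined in Lemma \ref{double} below. We put $X=\varphi(X')\subset\PP^6$.
\end{constr}

We shall see that $\varphi$ embeds $X'$. The degree of $X$ is then $H^3(4H-7F)=21$.

\subsection{Anticanonical divisors}
Let $q\colon E\to C$ be the multiplication by $4$, where $E=C$, and let $G=E[4]$. Choose a line bundle $B_0$ of degree $4$ on $E$ and put $B=B_0^{\otimes 7}$. The commutator pairing of $B_0$ on $G$ is nondegenerate \cite[\S 23]{Mumford}, hence so is its seventh power. Thus the theta group of $B$, restricted to $G$, is the Heisenberg group of level $4$.

Let $V$ be the $4$-dimensional irreducible representation of this group on which the center acts with weight $-1$. The bundle $V\otimes B$ descends to a semistable bundle on $C$ of rank $4$ and degree $4\cdot 28/16=7$. This bundle is a twist of $\EE$, so
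\begin{equation}\label{flat}
Y\cong(\PP^3\times E)/G.
\end{equation}
Here $G$ acts on $E$ by translations. In suitable coordinates $x_j$, $j\in\ZZ/4$, its action on $\PP^3$ is generated by
$$\sigma\colon x_j\mapsto x_{j+1},\qquad \tau\colon x_j\mapsto i^jx_j.$$

\begin{lemm}\label{systems}
Let $\eta\in\Pic^0(C)$. The system $|-K_Y+\pi^*\eta|$ is empty unless $4\eta=0$. It has dimension $1$, $2$, $1$ when $\eta$ has order $1$, $2$, $4$ respectively. Its members are the divisors $(S\times E)/G$, where $S$ is defined by a quartic which is semi-invariant for a character of $G$ determined by $\eta$. The general member is smooth.
\end{lemm}

\begin{proof}
The pull-back of $-K_Y+\pi^*\eta$ to $\PP^3\times E$ is $\oo(4)\boxtimes q^*\eta$. It has sections only if $q^*\eta$ is trivial, that is, if $4\eta=0$. Such bundles $\eta$ correspond to the characters of $G$, and $H^0(-K_Y+\pi^*\eta)$ is the corresponding eigenspace of
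$$H^0(-K_{\PP^3})=\mathrm{Sym}^4V\otimes(\det V)^{-1}.$$
Both $\sigma$ and $\tau$ have determinant $-1$. So a quartic $f$ with $\sigma f=af$ and $\tau f=bf$ belongs to the character $(-a,-b)$.

Every quartic monomial is an eigenvector of $\tau$, and the eigenvalue $b$ is constant on the orbits of $\sigma$. The following table lists one monomial from each orbit.
$$\begin{array}{c|l|l}
b&\text{orbits of length }4&\text{shorter orbits}\\ \hline
1&x_0^4,\ \ x_0^2x_1x_3&x_0^2x_2^2\ \ (\text{length }2)\\
i&x_0^3x_1,\ \ x_0^2x_2x_3&\\
-1&x_0^3x_2,\ \ x_0^2x_1^2&x_0x_1x_2x_3\ \ (\text{length }1)\\
-i&x_0^3x_3,\ \ x_0^2x_1x_2&
\end{array}$$
Hence the eigenspaces with $(a,b)=(1,1),(-1,1),(1,-1)$ have dimension $3$, and all the others have dimension $2$. These three pairs give exactly the three characters of order $2$.

It remains to find a smooth quartic in each eigenspace. For $b=i^k$ with $0\leq k\leq 3$, take
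$$f=\sum_j m_j,\qquad m_j=a^{-j}x_j^3x_{j+k}.$$
For $k=0$ this is a diagonal quartic, so assume $k\neq0$. At a singular point we have $x_j\partial_jf=3m_j+m_{j-k}=0$ for all $j$. This forces all $m_j$ to vanish, so $x_jx_{j+k}=0$ for all $j$. The equation $\partial_jf=0$ now reads $x_{j-k}^3=0$. Thus all coordinates vanish, which is impossible.
\end{proof}

Let $X'\in|-K_Y+\pi^*\eta|$ be smooth. Then $X'\to C$ is a locally trivial fibration in K3 surfaces, so $h^1(\oo_{X'})=1$. By adjunction $K_{X'}$ is the pull-back of $\eta$. Since the fibers are connected, $K_{X'}$ has the same order as $\eta$.

\section{Threefolds of degree $21$ in $\PP^6$}\label{sec-exist}
\subsection{The double locus of the scroll}
Define a bundle $\QQ$ of rank $3$ and degree $7$ by
\begin{equation}\label{Q}
0\to\EE^*\to W^*\otimes\oo_C\to\QQ\to0.
\end{equation}
Since $H^0(\EE^*)=0$, we may regard the elements of $W^*$ as sections of $\QQ$. The points of $\PP^6$ are the lines in $W^*$, and as a scheme
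\begin{equation}\label{incidence}
Y=\{(t,[w])\in C\times\PP^6 : w(t)=0\}.
\end{equation}
The maps $\pi$ and $\varphi$ are the two projections. On $C\times C$ we denote by $\Delta$ the diagonal, and by $F_1$, $F_2$ the classes of the fibers of the projections $p_1$, $p_2$.

\begin{lemm}\label{double}
For every $(t,t')\in C\times C$ there is a unique point $[w_{t,t'}]\in\PP^6$ such that $w_{t,t'}$ vanishes on the divisor $t+t'$. The formula $z(t,t')=(t,[w_{t,t'}])$ defines a morphism $z\colon C\times C\to Y$, and
$$z^*H\equiv 7F_1+7F_2-3\Delta,\qquad z^*F\equiv F_1.$$
Its image $Z$ is a surface.
\end{lemm}

\begin{proof}
Put $D=t+t'$. The space $H^0(\QQ|_D)$ has dimension $6$, so some nonzero $w\in W^*$ vanishes on $D$. For uniqueness it is enough to show that $h^0(\QQ(-D))=1$. By \eqref{Q} and Serre duality, $H^0(\QQ(-D))$ is dual to the cokernel of the multiplication map
$$W\otimes H^0(\oo_C(D))\to H^0(\EE(D)).$$
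These two spaces have dimensions $14$ and $15$. By the base point free pencil trick, the kernel is $H^0(\EE(-D))$. It vanishes because $\EE(-D)$ has degree $-1$. So the cokernel has dimension $1$.

Let $\QQ^{[2]}$ be the bundle of rank $6$ on $C\times C$ with fibers $H^0(\QQ|_{t+t'})$. It is an extension
$$0\to p_2^*\QQ(-\Delta)\to\QQ^{[2]}\to p_1^*\QQ\to0.$$
We have shown that $W^*\otimes\oo\to\QQ^{[2]}$ is surjective. Its kernel is a line subbundle, which defines $z$ and equals $z^*\oo_Y(-H)$. Hence $z^*H=c_1(\QQ^{[2]})\equiv7F_1+7F_2-3\Delta$. The formula for $z^*F$ is clear. Finally, $z^*H$ has degree $4$ on each curve $\{t\}\times C$, so $Z$ meets each fiber of $\pi$ in a curve.
\end{proof}

\begin{prop}\label{criterion}
Let $X'\subset Y$ be a smooth divisor with $X'\equiv-K_Y$. Then $\varphi|_{X'}$ is a closed embedding if and only if $X'$ does not contain $Z$.
\end{prop}

\begin{proof}
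For $t\neq t'$, the points $z(t,t')$ and $z(t',t)$ are distinct and have the same image in $\PP^6$. So the condition is necessary.

Suppose now that $Z\not\subset X'$. Then $\Gamma=z^*X'$ is an effective divisor, and Lemma \ref{double} gives
$$\Gamma\equiv 4(7F_1+7F_2-3\Delta)-7F_1=21F_1+28F_2-12\Delta.$$
By the theorem of the cube, the numerical class of a fiber of the homomorphism $(t,t')\mapsto at+bt'$ is a quadratic function of $(a,b)\in\ZZ^2$. Its values at $(1,0)$, $(0,1)$ and $(1,-1)$ are $F_1$, $F_2$ and $\Delta$, so it equals
$$a^2F_1+b^2F_2+ab(F_1+F_2-\Delta).$$
Thus $\Gamma$ is numerically equivalent to a fiber of
$$u\colon C\times C\to C,\qquad u(t,t')=3t+4t'.$$
The fibers of $u$ are smooth, and they are connected because $3$ and $4$ are coprime. Since $\Gamma$ has intersection number $0$ with them, it is a sum of fibers. Comparing classes, we see that it is a single reduced fiber:
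\begin{equation}\label{Gamma}
\Gamma=\{3t+4t'=c\}\quad\text{for some }c\in C.
\end{equation}

Let $y\neq y'$ be points of $X'$ with $\varphi(y)=\varphi(y')$. They lie over distinct points $t,t'\in C$, because $\varphi$ embeds the fibers of $\pi$. By \eqref{incidence} and Lemma \ref{double}, we have $y=z(t,t')$ and $y'=z(t',t)$. Then \eqref{Gamma} gives $3t+4t'=3t'+4t$, so $t=t'$. This contradiction shows that $\varphi|_{X'}$ is injective.

Next, let $v$ be a nonzero tangent vector to $X'$ at $(t,[w])$ with $d\varphi(v)=0$. We trivialize the tangent bundle of $C$ by translations and scale $v$ so that $d\pi(v)=1$. By \eqref{incidence} the section $w$ vanishes on the divisor $2t$, so $(t,[w])=z(t,t)$. The map $\varphi\circ z$ is symmetric in its two arguments. Its differential at $(t,t)$ therefore kills the vector $(1,-1)$, and it follows that $dz(1,-1)=v$. Since $v$ is tangent to $X'$, the vector $(1,-1)$ is tangent to $\Gamma$. This contradicts \eqref{Gamma}. Hence $\varphi|_{X'}$ is an injective immersion.
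\end{proof}

\subsection{Existence}
\begin{prop}\label{existence}
Let $\eta\in\Pic^0(C)$ satisfy $4\eta=0$. Then $\varphi$ embeds the general member of $|-K_Y+\pi^*\eta|$ as a smooth threefold of degree $21$ in $\PP^6$.
\end{prop}

\begin{proof}
By Lemma \ref{systems} and Proposition \ref{criterion}, we only have to show that $Z$ is not in the base locus of the system. In terms of \eqref{flat}, this base locus is $(\Lambda\times E)/G$, where $\Lambda\subset\PP^3$ is the common zero set of the corresponding semi-invariant quartics. There are two independent such quartics, one of them smooth, so $\dim\Lambda\leq1$.

Suppose that $Z$ lies in the base locus. It is then an irreducible component of it, so $Z=(Z_0\times E)/G$ for a $G$-invariant curve $Z_0\subset\Lambda$. Since $G$ preserves no proper linear subspace of $\PP^3$, the curve $Z_0$ is nondegenerate. It is also a fiber of $Z\to C$, hence the image of $\{t\}\times C$ under a linear system of degree $4$. So $Z_0$ is a smooth elliptic normal quartic, and $G$ acts faithfully on it.

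We claim that $G$ acts on $Z_0$ by translations. Otherwise the linear parts of its elements form a cyclic group of order $2$ or $4$. As $G$ is abelian, its translations are fixed by these linear parts. There are at most $4$ such translations in the first case and at most $2$ in the second. In both cases $|G|\leq8$, which is false.

The bundle $\oo_{Z_0}(4)=\oo(-K_{\PP^3})|_{Z_0}$ has degree $16$, so it descends to a line bundle of degree $1$ on the elliptic curve $Z_0/G$. Every twist of the latter by a line bundle of degree $0$ has a section. Thus every character of $G$ occurs in $H^0(\oo_{Z_0}(4))$. The restriction map $H^0(\oo_{\PP^3}(4))\to H^0(\oo_{Z_0}(4))$ is equivariant, and it is surjective because $Z_0$ is a complete intersection. So each eigenspace contains a quartic that does not vanish on $Z_0$. This contradicts $Z_0\subset\Lambda$.
\end{proof}

\begin{rem}
Take $\eta=0$. A general hyperplane section $\Sigma\subset\PP^5$ of $X$ is a smooth surface of general type of degree $21$ with $\omega_\Sigma=\oo_\Sigma(1)$. By the restriction sequence and Kodaira vanishing, it has $p_g=7$ and irregularity $1$. So $\Sigma$ is an isomorphic projection of its canonical image. Unlike the surfaces of degree $18$ in \cite{KKbil}, it is not linearly normal.
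\end{rem}

\begin{rem}
Our threefolds cannot be reached by an ascending bilinkage from a normal threefold $X_0$. Indeed, suppose that $X$ is linearly equivalent to $X_0+kH$, with $k>0$, as a generalized divisor on a complete intersection fourfold (see \cite{Hartshorne}). Then
$$H^1(\oo_{X_0}(-k))=H^2(\mathcal I_{X_0}(-k))\cong H^2(\mathcal I_X)=H^1(\oo_X)\neq0.$$
But on a normal complex projective variety of dimension at least $2$, the inverse of an ample line bundle has no first cohomology \cite{Mumford3}.
\end{rem}

\section{Classification}\label{sec-class}
In Lemmas \ref{numerics}--\ref{no28}, $X\subset\PP^6$ is a smooth connected threefold of degree $d$ with $K_X\equiv0$ and infinite fundamental group. We write $H$ for the hyperplane class and $c_i$ for the Chern classes of $X$.

Smooth threefolds in $\PP^5$ are simply connected \cite{BL}, so $X$ is nondegenerate. By the Beauville--Bogomolov decomposition \cite{Beauville}, a finite \'etale cover of $X$ is either an abelian threefold or the product of a K3 surface and an elliptic curve. In both cases $c_3=0$.

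\begin{lemm}\label{numerics}
We have $h^0(\oo_X(1))=7$, and $(d,c_2H)$ is $(21,42)$ or $(28,28)$.
\end{lemm}

\begin{proof}
The normal bundle $N$ of $X$ has total Chern class $(1+H)^7/c(T_X)$. The self-intersection formula gives
$$d^2=c_3(N)=35d-7c_2H.$$
Hence $d=7k$ for an integer $k$, and $c_2H=7k(5-k)$. By Riemann--Roch and Kodaira vanishing,
$$h^0(\oo_X(1))=\frac d6+\frac{c_2H}{12}=\frac{7k(7-k)}{12}.$$
This is a positive integer only for $k=3$ and $k=4$.
\end{proof}

In particular $c_2H\neq0$, so $X$ is not covered by an abelian threefold. Passing to a Galois closure, we can write
$$X=(S\times E)/G,$$
where $S$ is a K3 surface, $E$ is an elliptic curve, and the finite group $G$ acts freely. Since $\Aut(S)$ is discrete and the projection to $E$ is the Albanese map, we have $\Aut(S\times E)=\Aut(S)\times\Aut(E)$. The elements of $G$ that act trivially on $S$ form a normal subgroup, which acts on $E$ by translations. After dividing by it, we may assume that $G$ acts faithfully on $S$.

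As $H^1(\oo_S)=0$, the pull-back of $\oo_X(1)$ has the form $A\boxtimes B$, with $A$ and $B$ ample. Then
$$|G|\,d=3A^2\deg B,\qquad |G|\,c_2H=24\deg B.$$
Put $V=H^0(S,A)$, so that $\dim V=2+A^2/2$. Lemma \ref{numerics} leaves two cases:
\begin{equation}\label{cases}
(d,\ A^2,\ \dim V)=(21,4,4)\quad\text{or}\quad(28,8,6).
\end{equation}

\begin{lemm}\label{structure}
The group $G$ acts faithfully on $E$ by translations, and $A$ is very ample. If $f\colon X\to C=E/G$ is the projection, then $\EE=f_*\oo_X(1)$ is a stable bundle of degree $7$.
\end{lemm}

\begin{proof}
The stabilizer $G_t$ of a point $t\in E$ acts freely on $S$, and the image of $S\times\{t\}$ in $X$ is isomorphic to $S/G_t$. If $G_t$ is nontrivial, then it has order $2$ and $S/G_t$ is an Enriques surface. On this surface $H$ is very ample and has self-intersection $A^2/2\leq4$. By Riemann--Roch and Kodaira vanishing it has at most three sections, which is absurd.

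Thus $G$ acts freely on $E$, hence by translations. The fibers of $f$ are isomorphic to $S$, and $H$ restricts to $A$ on them. So $A$ is very ample.

The pull-back of $\EE$ to $E$ is $V\otimes B$. Therefore $\EE$ is semistable of positive degree, and $\deg\EE=h^0(\EE)=7$. Its rank is $4$ or $6$, which is prime to $7$, so it is stable.
\end{proof}

\begin{lemm}\label{no28}
The case $d=28$ does not occur.
\end{lemm}

\begin{proof}
The group $G$ preserves the class of $A$, so it acts projectively on $V$. This action is faithful, because $S$ is embedded in $\PP(V)$. It is irreducible, because $\End(V)^G=\End(\EE)=\CC$.

By Lemma \ref{structure}, $G$ is abelian. The commutators of the lifts of its elements to $\mathrm{GL}(V)$ are therefore scalars, and they define an alternating pairing $G\times G\to\CC^*$. By Schur's lemma and faithfulness, this pairing is nondegenerate. Hence the lifts of distinct elements of $G$ are eigenvectors in $\End(V)$ for distinct characters of $G$. They span $\End(V)$ by irreducibility, so $|G|=(\dim V)^2$.

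Suppose that $d=28$. Then $\dim V=6$ by \eqref{cases}, so $G=G_2\times G_3$ with $|G_2|=4$ and $|G_3|=9$. The pairing is nondegenerate on both factors, so neither of them is cyclic. The character of $G_2\cong(\ZZ/2)^2$ on $H^0(K_S)$ thus has a nontrivial kernel. In other words, $G_2$ contains a symplectic involution.

A symplectic involution of a K3 surface has exactly $8$ fixed points \cite{Nikulin}. The $3$-group $G_3$ permutes these $8$ points, so it fixes one of them. Evaluation at this point is a one-dimensional quotient of $V$ preserved by the lifts of $G_3$. Their commutators act trivially on it, so the pairing is trivial on $G_3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\pi_1(X)$ is finite. Then $h^1(\oo_X)=0$. Since $\chi(\oo_X)=c_1c_2/24=0$, we get $h^0(K_X)=1+h^2(\oo_X)>0$. So $K_X$ is trivial and we are in case (1).

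Suppose now that $\pi_1(X)$ is infinite. By Lemmas \ref{structure} and \ref{no28}, we have $d=21$, the bundle $\EE$ is stable of rank $4$ and degree $7$, and the fibers of $f$ are smooth quartics. So $X$ embeds over $C$ in $Y=\PP(\EE)$ as a divisor $X'\equiv4H+aF$, for some integer $a$. Adjunction gives $K_{X'}\equiv(a+7)F$, whence $X'\equiv-K_Y$. Since $X$ is nondegenerate and $h^0(\oo_X(1))=7$, its embedding in $\PP^6$ is $\varphi|_{X'}$. By Proposition \ref{criterion}, $X'$ does not contain $Z$. Thus $X$ is given by Construction \ref{constr}. The other assertions of (2) follow from Lemma \ref{systems}.

The same lemma shows that $X'\in|-K_Y+\pi^*\eta|$, where $\eta$ has order $k\in\{1,2,4\}$. This is also the order of $K_X$. All three orders occur, by Proposition \ref{existence}.

It remains to count the families. After choosing a suitable origin $o\in C$, we have $\det\EE=\oo_C(7o)$, and this determines $\EE$. So the threefolds with a given $k$ are parametrized by the following data:
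\begin{itemize}
\item an elliptic curve with a point $\eta\in\Pic^0(C)$ of exact order $k$, which varies in an irreducible family with one modulus;
\item a divisor $X'$ in a nonempty open subset of $|-K_Y+\pi^*\eta|$;
\item a basis of $H^0(\EE)$ up to a scalar, which gives $48$ parameters.
\end{itemize}
These data form an irreducible family. Conversely, $X\subset\PP^6$ determines them up to finitely many choices: $f$ is the Albanese map of $X$, we have $\EE=f_*\oo_X(1)$, and the automorphisms of $\EE$ are scalars. By Lemma \ref{systems} the dimensions are $50$, $51$ and $50$. The order of $K_X$ is constant in smooth families, by the invariance of plurigenera, so none of the three families lies in the closure of another.
\end{proof}

\section{Higher dimensions}\label{sec-higher}
The computation of Lemma \ref{numerics} also extends Van de Ven's theorem. It shows that, in the range $N\leq 2n$, a K3 factor can accompany a nontrivial abelian factor only in dimension three.

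\begin{prop}
Let $X$ be a smooth projective variety of dimension $n\geq4$. Assume that a finite \'etale cover of $X$ is an abelian variety, or the product of a K3 surface and an abelian variety. Then $X$ does not embed in $\PP^{2n}$.
\end{prop}

\begin{proof}
Suppose that $X\subset\PP^{2n}$ has degree $d$. Since $\pi_1(X)$ is infinite, $X$ is nondegenerate by \cite{BL}. So $h^0(\oo_X(1))\geq2n+1$.

In the abelian case put $x=0$. In the other case put $x=1/A^2$, where $A$ is the polarization induced on the K3 factor. Thus $0\leq x\leq1/2$. Computing on the cover, we find that $c(T_X)\equiv1+c_2$, $c_2^2\equiv0$ and
$$c_2H^{n-2}=\frac{48\,x\,d}{n(n-1)},\qquad h^0(\oo_X(1))=\frac{(1+4x)\,d}{n!}.$$
The self-intersection formula reads $d^2=\binom{2n+1}{n}d-\binom{2n+1}{n-2}c_2H^{n-2}$. Combining these equalities, we obtain
$$h^0(\oo_X(1))=\frac1{n!}\binom{2n+1}{n}\left(1-\frac{48x}{(n+2)(n+3)}\right)(1+4x).$$

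For $n=4$ we have $(1-8x/7)(1+4x)\leq81/56$, so the right hand side is less than $8$. For $n=5$ we have $(1-6x/7)(1+4x)\leq18/7$, so it is less than $10$. The numbers $\binom{2n+1}{n}/n!$ decrease for $n\geq3$, so for $n\geq6$ it is at most $3\binom{13}{6}/6!<8$. In every case this contradicts $h^0(\oo_X(1))\geq2n+1$.
\end{proof}

\begin{thebibliography}{ADHPR}

\bibitem[At]{Atiyah} M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) 7 (1957), 414--452.

\bibitem[ADHPR]{ADHPR} A.~Aure, W.~Decker, K.~Hulek, S.~Popescu, K.~Ranestad, \emph{The geometry of bielliptic surfaces in $\PP^4$}, Internat. J. Math. 4 (1993), 873--902.

\bibitem[BL]{BL} W.~Barth, M.~E.~Larsen, \emph{On the homotopy groups of complex projective algebraic manifolds}, Math. Scand. 30 (1972), 88--94.

\bibitem[Be]{Beauville} A.~Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

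\bibitem[CH]{CH} C.~Ciliberto, K.~Hulek, \emph{A series of smooth irregular varieties in projective space}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 28 (1999), 357--380.

\bibitem[Ha]{Hartshorne} R.~Hartshorne, \emph{Generalized divisors on Gorenstein schemes}, $K$-Theory 8 (1994), 287--339.

\bibitem[Ka]{Kanazawa} A.~Kanazawa, \emph{Chern bounds and tangent geometry of polarized Calabi--Yau threefolds}, arXiv:2609.17513.

\bibitem[KK1]{KKP6} G.~Kapustka, M.~Kapustka, \emph{Calabi--Yau threefolds in $\PP^6$}, arXiv:1306.5628.

\bibitem[KK2]{KKTon} G.~Kapustka, M.~Kapustka, \emph{Tonoli's Calabi--Yau threefolds revisited}, arXiv:1310.0774.

\bibitem[KK3]{KKbil} G.~Kapustka, M.~Kapustka, \emph{Bilinkage in codimension $3$ and canonical surfaces of degree $18$ in $\PP^5$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016), 767--787.

\bibitem[Mu1]{Mumford3} D.~Mumford, \emph{Pathologies III}, Amer. J. Math. 89 (1967), 94--104.

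\bibitem[Mu2]{Mumford} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Ni]{Nikulin} V.~V.~Nikulin, \emph{Finite groups of automorphisms of K\"ahlerian K3 surfaces}, Trudy Moskov. Mat. Obshch. 38 (1979), 75--137.

\bibitem[Se]{Serrano} F.~Serrano, \emph{Divisors of bielliptic surfaces and embeddings in $\PP^4$}, Math. Z. 203 (1990), 527--533.

\bibitem[To]{Tonoli} F.~Tonoli, \emph{Construction of Calabi--Yau $3$-folds in $\PP^6$}, J. Algebraic Geom. 13 (2004), 209--232.

\bibitem[VdV]{VdV} A.~Van de Ven, \emph{On the embedding of abelian varieties in projective spaces}, Ann. Mat. Pura Appl. (4) 103 (1975), 127--129.

\bibitem[Wa]{Walter} C.~Walter, \emph{Pfaffian subschemes}, J. Algebraic Geom. 5 (1996), 671--704.

\end{thebibliography}

\end{document}
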